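\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathscr K}
\newcommand{\sP}{\mathscr P}
\newcommand{\Perf}{\mathfrak{Perf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On equivalences of singular categories, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be regular functions on smooth Deligne-Mumford stacks $\X$
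and $\Y$. By a theorem of Baranovsky and Pecharich, a Fourier-Mukai
equivalence $D^b(\X)\to D^b(\Y)$ defined over $\A^1$ restricts to
equivalences of the derived and singular categories of the zero fibers. We
give a short proof based on the Koszul triangle and on truncation. It uses
neither duality nor compact generation nor enhancements, and no compatibility
between base change isomorphisms has to be checked.
\end{abstract}
\maketitle

\section{Introduction}

In homological mirror symmetry the partner of a Fano variety is a
Landau-Ginzburg model, that is, a smooth space $X$ with a regular function
$f$. Following Orlov \cite{O2}, the B-branes of such a model that sit on the
fiber $X_0=f^{-1}(0)$ form the singular derived category
$D_{sg}(X_0)=D^b(X_0)/\Perf(X_0)$, in which the perfect complexes are set to
zero. Different spaces, such as an orbifold and its crepant resolution, often
have the same derived category, and one expects the corresponding
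Landau-Ginzburg models to have the same branes. Baranovsky and Pecharich
\cite{BP} proved a general theorem to this effect. The purpose of this paper
is to give a simpler proof of it.

\bigskip
\noindent
\textit{Convention}. As in \cite{BP}, all \textit{stacks} are
quasi-projective Deligne-Mumford stacks over a field $k$ of characteristic
zero, in the sense of \cite{Kr}. The bounded derived category of coherent
sheaves $D^b(\X)$ is identified with the category of complexes of
$\mathcal O_\X$-modules with bounded coherent cohomology, cf.\
\cite[Appendix A]{BLS}. Functors are derived. We use two standard properties
of such stacks.
\begin{enumerate}
\item[(A)] Every coherent sheaf is a quotient of a vector bundle \cite{Kr}.
So for smooth $\X$ each object of $D^b(\X)$ is represented by a bounded
complex of vector bundles.
\item[(B)] The cohomology of all coherent sheaves on $\X$ vanishes above a
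fixed degree. Indeed, the coarse moduli space is a quasi-projective scheme,
and the direct image to it is exact on quasi-coherent sheaves
\cite[Lemma 2.3.4]{AV}.
\end{enumerate}

\bigskip
\noindent
The following statement is proved in Section 2.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{main}
Let $f:\X\to\A^1$ and $g:\Y\to\A^1$ be functions on smooth stacks, with zero
fibers $\X_0$ and $\Y_0$. Let $\K\in D^b(\X\times_{\A^1}\Y)$, and suppose
that its direct image to $\X\times\Y$ is the kernel of a Fourier-Mukai
equivalence $F:D^b(\X)\to D^b(\Y)$. Then its pullback $\K_0$ to
$\X_0\times\Y_0$ is the kernel of an equivalence
$F_0:D^b(\X_0)\to D^b(\Y_0)$. This equivalence identifies $\Perf(\X_0)$ with
$\Perf(\Y_0)$, and hence $D_{sg}(\X_0)$ with $D_{sg}(\Y_0)$.
\end{theorem}

In \cite{BP} the support of $\K$ is also required to be proper over $\X$ and
$\Y$; we will not need this. The proof given there treats the case when
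$\X_0$ and $\Y_0$ are divisors. We settle that case in Sections 2.1 and 2.2,
and in Section 2.3 we allow $f$ and $g$ to vanish on whole components.

The argument of \cite{BP} compactifies $\X$ by equivariant resolution of
singularities, establishes relative Serre duality, computes kernels for the
right adjoints of $F$ and $F_0$, and compares the units of the two
adjunctions. For schemes this method appears in the work of Chen
\cite[Section 6]{Ch}, Kuznetsov \cite{Ku1}, and Hern\'andez Ruip\'erez,
L\'opez Mart\'{\i}n and Sancho de Salas \cite[Proposition 2.15]{HLS}. One has
to know that direct image from the fiber carries one unit to the other.
Guisado Villalgordo, Lank, Manali Rahul and Pavic \cite{GLMP} point out that
this is not formal, and prove it for proper flat families of schemes by
Grothendieck duality and the calculus of mates; see \cite{GL} for algebraic
spaces. Adjoint kernels are also used in Hirano's analogue of the theorem for
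factorization categories \cite{Hi}. A second approach to base change goes
through unbounded quasi-coherent complexes and their generation by compact
objects, as in Kuznetsov's paper \cite{Ku2} or in the tensor product formula
for $\infty$-categories of Ben-Zvi, Francis and Nadler \cite{BFN}. Both
approaches apply to much more general base changes than the one considered
here.

Our point is that for a divisor neither is necessary. Write $j:\X_0\to\X$ and
$i:\Y_0\to\Y$ for the embeddings. The kernel is used only to see that $F$
takes multiplication by $f$ to multiplication by $g$, and that there is some
isomorphism $Fj_*\simeq i_*F_0$. We show in Proposition \ref{lift} that
\textit{any} exact functor $F_0$ admitting such an isomorphism is an
equivalence. The compatibility with pullbacks, which would normally be a
second base change theorem followed by a diagram chase, comes from cancelling
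$g$ in an endomorphism ring. We have not found this proposition, or the
cancellation argument, in the literature.

The other ingredients are known, and we include their proofs. The isomorphism
in Lemma \ref{push} is that of \cite[Section 6]{Ch} and \cite[Lemma 2.6]{BP}.
Lemma \ref{approx} is a weak form of the resolutions of Shamash and Eisenbud
\cite{Sh,Ei}, cf.\ also \cite[Lemma 3.3]{BO}, and Corollary \ref{perf} is a
familiar consequence of approximation by perfect complexes. Testing full
faithfulness on pulled back objects is standard in base change arguments,
cf.\ \cite{Ri,Ku2}. Recovering an object by truncating a long approximation
is a device from Orlov's construction of kernels \cite{O1}.

\section{Proof}

Throughout this section we use the following diagram, with cartesian squares
and with closed embeddings as the vertical arrows:
\[
\xymatrix{
\X_0\ar[d]_j & \X_0\times\Y_0\ar[l]_-{p_0}\ar[r]^-{q_0}\ar[d]^l
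& \Y_0\ar[d]^i\\
\X & \X\times_{\A^1}\Y\ar[l]_-{p}\ar[r]^-{q} & \Y}
\]
Thus $\K_0=l^*\K$ and $F_0=q_{0*}(\K_0\otimes p_0^*(\cdot))$, while
$F\simeq q_*(\K\otimes p^*(\cdot))$ by the projection formula for the closed
embedding $\X\times_{\A^1}\Y\to\X\times\Y$. Since $f\circ p=g\circ q$, we have
\begin{equation}\label{linear}
F(f\cdot\id_e)=g\cdot\id_{Fe}\qquad\text{for all } e\in D^b(\X).
\end{equation}
\textit{In Sections 2.1 and 2.2 we assume that $f$ and $g$ are not zero
divisors.}

\subsection{Generalities on sheaves and divisors.}

The direct image under a closed embedding commutes with truncations and with
taking cohomology sheaves. In particular it detects isomorphisms, coherence,
and the degrees in which a complex has cohomology. We use this without
further comment.

\begin{lemma}\label{push}
The functor $F_0$ sends $D^b(\X_0)$ to $D^b(\Y_0)$, and there is an
isomorphism of functors $Fj_*\simeq i_*F_0$.
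\end{lemma}

\begin{proof}
Let $a\in D^b(\X_0)$. As $g$ is not a zero divisor, it is flat at the points
of $\Y_0$. So $p$ is flat at the points of $p^{-1}(\X_0)=\X_0\times\Y_0$.
Hence $p^*j_*a$ and $l_*p_0^*a$ can both be computed term by term, and they
agree. With the projection formula for $l$ this gives
\[
\K\otimes p^*j_*a\simeq\K\otimes l_*p_0^*a\simeq l_*(\K_0\otimes p_0^*a),
\]
functorially in $a$. These complexes are bounded, since $j_*a$ is perfect.
Applying $q_*$ and using $q\circ l=i\circ q_0$ we get $Fj_*a\simeq i_*F_0a$.
The left hand side lies in $D^b(\Y)$, so $F_0a$ lies in $D^b(\Y_0)$.
\end{proof}

Representing $e\in D^b(\X)$ by a bounded complex of vector bundles, we obtain
the Koszul triangle
\begin{equation}\label{koszul}
e\xrightarrow{\ f\ }e\xrightarrow{\ \eta_e\ }j_*j^*e\longrightarrow e[1],
\end{equation}
where $\eta$ is the unit of the adjunction between $j^*$ and $j_*$. Let
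$\sP_\X$ be the smallest strictly full triangulated subcategory of
$D^b(\X_0)$ containing $j^*D^b(\X)$. By (A) it is already generated by the
pullbacks of vector bundles, so it consists of perfect complexes. The same
notation, and the next two statements, apply to $\Y$.

\begin{lemma}\label{approx}
For every $a\in D^b(\X_0)$ and $n\geq1$ there is an exact triangle
\[
a'\to P\to a\to a'[1]\qquad\text{with}\quad P\in\sP_\X,\quad
j_*a'\simeq j_*a[2n-1].
\]
\end{lemma}

\begin{proof}
Let $a_1$ be a cone of the counit $\varepsilon:j^*j_*a\to a$. Since
$j_*(\varepsilon)\circ\eta_{j_*a}=\id$, the octahedral axiom and
\eqref{koszul} give
\[
j_*a_1\simeq\Cone(\eta_{j_*a})[1]\simeq j_*a[2].
\]
Repeating the construction we get morphisms $a\to a_1\to\dots\to a_n$ with
cones in $\sP_\X$, and $j_*a_n\simeq j_*a[2n]$. By the octahedral axiom the
cone of the composition also lies in $\sP_\X$. Take $a'=a_n[-1]$.
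\end{proof}

\begin{corollary}\label{perf}
An object of $D^b(\X_0)$ is perfect if and only if it is a direct summand of
an object of $\sP_\X$.
\end{corollary}

\begin{proof}
Summands of perfect complexes are perfect. Conversely, let $a$ be perfect and
take the triangle of Lemma \ref{approx}. As $n$ grows, the top cohomological
degree of $a^\vee\otimes a'$ tends to $-\infty$. By (B) the group
$\Hom(a,a'[1])=H^1(\X_0,a^\vee\otimes a')$ vanishes for large $n$, and then
$P\to a$ splits.
\end{proof}

\subsection{Main argument.}

Kernels play no role in the next statement.

\begin{proposition}\label{lift}
Let $F:D^b(\X)\to D^b(\Y)$ be an exact equivalence satisfying
\eqref{linear}, and let $F_0:D^b(\X_0)\to D^b(\Y_0)$ be an exact functor for
which there exists an isomorphism of functors $\alpha:Fj_*\to i_*F_0$. Then
$F_0$ is an equivalence, and it identifies $\Perf(\X_0)$ with $\Perf(\Y_0)$.
\end{proposition}

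\begin{proof}
\textit{Step 1: pullbacks of vector bundles.} For a vector bundle $E$ on $\X$
set
\[
u=\alpha_{j^*E}\circ F(\eta_E):FE\to i_*F_0j^*E,
\]
and let $\beta:i^*FE\to F_0j^*E$ be the adjoint morphism, so that
$u=i_*(\beta)\circ\eta_{FE}$. We claim that $\beta$ is an isomorphism.
Consider the diagram
\[
\xymatrix{
FE\ar[r]^{g}\ar@{-->}[d]_{\psi} & FE\ar[r]^-{\eta_{FE}}\ar@{=}[d]
& i_*i^*FE\ar[r]\ar[d]^{i_*(\beta)} & FE[1]\ar@{-->}[d]^{\psi[1]}\\
FE\ar[r]^{g} & FE\ar[r]^-{u} & i_*F_0j^*E\ar[r] & FE[1]}
\]
The top row is the Koszul triangle of $FE$. The bottom row is the image under
$F$ of the Koszul triangle of $E$, rewritten using \eqref{linear} and
$\alpha$. The middle square commutes, so some $\psi$ completes it to a
morphism of triangles. The left square then reads $g\cdot(\psi-\id)=0$. But
$F$ identifies multiplication by $g$ on $\End(FE)$ with multiplication by $f$
on $\End(E)$, which is injective because $E$ is a vector bundle. Therefore
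$\psi=\id$. It follows that $i_*(\beta)$ is an isomorphism, and so is $\beta$.

\medskip
\noindent
\textit{Step 2: $F_0$ is fully faithful.} We must show that
\begin{equation}\label{hom}
F_0:\Hom(a,b)\to\Hom(F_0a,F_0b)
\end{equation}
is bijective for all $a,b\in D^b(\X_0)$. First let $a=j^*E$, with $E$ a
vector bundle. For $\varphi:j^*E\to b$, the morphism
$F_0(\varphi)\circ\beta:i^*FE\to F_0b$ is adjoint to
\[
i_*F_0(\varphi)\circ u=\alpha_b\circ F\big(j_*(\varphi)\circ\eta_E\big),
\]
where the equality is the naturality of $\alpha$. The right hand side is
obtained from $\varphi$ by three bijections: adjunction, the functor $F$, and
composition with $\alpha_b$. Since $\beta$ is invertible, \eqref{hom} is
bijective for $a=j^*E$ and all $b$. By the five lemma it is bijective for all
$a\in\sP_\X$ and all $b$.

Now fix arbitrary $a$ and $b$, and take $a'\to P\to a$ as in
Lemma \ref{approx}. We have $j_*a'\simeq j_*a[2n-1]$ and hence, applying $F$,
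also $i_*F_0a'\simeq i_*F_0a[2n-1]$. So for large $n$ all cohomology of $a'$
lies in degrees strictly below that of $b$, and all cohomology of $F_0a'$
strictly below that of $F_0b$. Then $P\to a$ induces bijections
\[
\Hom(a,b)\simeq\Hom(P,b),\qquad \Hom(F_0a,F_0b)\simeq\Hom(F_0P,F_0b),
\]
and we are reduced to the previous case.

\medskip
\noindent
\textit{Step 3: $F_0$ is essentially surjective.} By Steps 1 and 2, the
essential image of $\sP_\X$ is the triangulated subcategory generated by the
objects $i^*FE$. The objects $FE$ generate $D^b(\Y)$, so this image is
$\sP_\Y$.

Let $c\in D^b(\Y_0)$ and put $e=F^{-1}i_*c$. Choose $n\geq 1$ so that $c$ and
$e$ have cohomology only in degrees strictly between $-n$ and $n$. Then
$c[2n-1]$ and $e[2n-1]$ have cohomology only in degrees $\leq-n$.
Lemma \ref{approx} for $\Y$ gives an exact triangle
\begin{equation}\label{tri}
c'\to F_0Q\to c\to c'[1],\qquad Q\in\sP_\X,\quad i_*c'\simeq i_*c[2n-1].
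\end{equation}
We show that $c\simeq F_0(\tau_{>-n}Q)$. Recall that an exact triangle whose
first term lies in degrees $\leq-n$ and whose third term lies in degrees
$>-n$ is isomorphic to the truncation triangle of its middle term. This
applies to \eqref{tri}, so $c\simeq\tau_{>-n}F_0Q$. It also applies to the
image of \eqref{tri} under $F^{-1}i_*$, which is a triangle
$e[2n-1]\to j_*Q\to e$. Hence $j_*\tau_{\leq-n}Q\simeq e[2n-1]$ and
$j_*\tau_{>-n}Q\simeq e$. Applying $F$ we find
\[
i_*F_0(\tau_{\leq-n}Q)\simeq i_*c[2n-1],\qquad
i_*F_0(\tau_{>-n}Q)\simeq i_*c.
\]
So $F_0(\tau_{\leq-n}Q)\to F_0Q\to F_0(\tau_{>-n}Q)$ is a truncation triangle
as well, and $F_0(\tau_{>-n}Q)\simeq\tau_{>-n}F_0Q\simeq c$.

\medskip
Thus $F_0$ is an equivalence which takes $\sP_\X$ onto $\sP_\Y$. By
Corollary \ref{perf} it takes $\Perf(\X_0)$ onto $\Perf(\Y_0)$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{main} when $f$ and $g$ are not zero divisors}.
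By \eqref{linear} and Lemma \ref{push}, the two Fourier-Mukai transforms
satisfy the assumptions of Proposition \ref{lift}. The statement about
$D_{sg}$ follows by passing to the quotients. \qed

\begin{remark}
Steps 1 and 2 use only that $F$ is fully faithful. So in the present setting
a fully faithful $F$ gives a fully faithful $F_0$.
\end{remark}

\subsection{Functions vanishing on a component.}

The remaining case of the theorem reduces to the one just proved.

\medskip
\noindent
\textit{Proof of Theorem \ref{main} in general}. Write $\X=\X'\sqcup\X''$,
where $\X''$ is the union of the connected components on which $f$ is
identically zero. Since $\X$ is smooth, $f$ is not a zero divisor on $\X'$.
Decompose $\Y=\Y'\sqcup\Y''$ in the same way.

Let $E$ be a vector bundle on $\X'$. As in Step 1, multiplication by $g$ is
injective on $\End(FE)$. It kills the projector onto the summand
$FE|_{\Y''}$, so this summand is zero. By (A), $F$ sends $D^b(\X')$ to
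$D^b(\Y')$. The same reasoning applies to $F^{-1}$. Hence $F$ restricts to an
equivalence $D^b(\X')\to D^b(\Y')$, and to an equivalence
$D^b(\X'')\to D^b(\Y'')$ of the orthogonal complements.

Let $\mathscr G$ be the part of the kernel of $F$ which is supported on
$(\X'\times\Y'')\sqcup(\X''\times\Y')$. We have just seen that its
Fourier-Mukai transform is zero. Let $x:\Spec k'\to\X$ be a point with values
in a finite extension of $k$; it is a finite morphism since $\X$ is
separated. By flat base change and the projection formula, the transform of
$x_*\mathcal O$ is the direct image of $(x\times\id)^*\mathscr G$ under the
finite morphism $\Y_{k'}\to\Y$. Thus $(x\times\id)^*\mathscr G=0$ for all
$x$, and $\mathscr G=0$ by Nakayama's lemma.

So $\K$ is supported on $(\X'\times_{\A^1}\Y')\sqcup(\X''\times\Y'')$, and we
may treat the two pieces separately. The first is covered by Section 2.2. On
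the second the zero fibers are the smooth stacks $\X''$ and $\Y''$
themselves, $F_0$ coincides with $F$, and all objects are perfect. \qed

\section{Applications to McKay correspondence}

The applications in \cite{BP} come from known equivalences between orbifolds
and their crepant resolutions. We recall the basic one, which is due to
Quintero V\'elez \cite{QV} and is case (1) of \cite[Theorem 2.10]{BP}. Take
$k=\mathbb C$, let $V$ be a vector space of dimension $2$ or $3$, and let
$\Gamma\subset SL(V)$ be a finite subgroup. Denote by $H$ the Hilbert scheme
of $\Gamma$-clusters in $V$.

\begin{corollary}
Let $w$ be a $\Gamma$-invariant polynomial on $V$, and let $H_0$ be the zero
fiber of the composition $H\to V/\Gamma\xrightarrow{w}\A^1$. Then
$D_{sg}(H_0)\simeq D_{sg}([w^{-1}(0)/\Gamma])$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{BKR}, $H$ is smooth and the structure sheaf of the
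universal cluster is the kernel of an equivalence
$D^b(H)\to D^b([V/\Gamma])$. The universal cluster is a closed subscheme of
$H\times_{V/\Gamma}V\subset H\times_{\A^1}V$, so Theorem \ref{main} applies.
\end{proof}

\end{document}
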